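\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mk}{\mathbb{M}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Cut-and-paste in a moving frame:\\ A short derivation of the metric of a general null shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two halves of Minkowski space can be glued along a null hyperplane with an arbitrary monotone reparametrization of each generator. The result is a null shell which in general carries energy, flux and pressure. Manzano, Ohanyan and Steinbauer obtained a locally Lipschitz form of its metric by solving for a coordinate transformation and inserting it into the flat line element. We prove their theorem, in every dimension, without either step. The junction conditions say that the rigging and the tangent vectors of the boundary form a null frame. Differentiating these conditions once gives the metric in factorized form. The Dirac-delta form and the extension to (anti-)de Sitter space then follow in a few lines each.
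\end{abstract}

\tableofcontents

\section{Introduction}

A burst of radiation that is short compared with all other scales of a problem is modelled in General Relativity by a null shell, that is, by curvature concentrated on a null hypersurface. Such a spacetime is assembled from two smooth regions. In order to study its geodesics or its curvature, one wants coordinates across the shell in which the metric is continuous and explicitly known.

\medskip

Junction theory \cite{BI,MS,Poisson} determines when two regions fit together and what matter the shell carries, and it does so without such coordinates. Penrose's cut-and-paste construction \cite{Penrose} supplies the metric itself for a special class of shells. There the two halves of Minkowski space are rejoined after a shift $v\mapsto v+\mathcal H(z)$ of the generators of a null hyperplane. The outcome has both a continuous form (see also \cite{AB,PV}) and a form with a Dirac-$\delta$ term.

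\medskip

The junction conditions allow any map $v\mapsto H(v,z)$ with $\partial_vH>0$. This freedom was analysed by Blau and O'Loughlin \cite{BO}, who worked with continuous coordinates to first order off the shell, and by Manzano and Mars \cite{MM}. For a hyperplane in four dimensions, O'Loughlin and Demirchian \cite[Eqs.\ (IV.1)--(IV.2)]{OD} wrote down the coordinate transformation and the exact metric it produces, leaving the substitution to the reader. Manzano, Ohanyan and Steinbauer \cite[Thm.\ 4.1]{MOS} derived the metric in detail and in arbitrary dimension. They also found its distributional form and included a cosmological constant.

Both \cite{OD} and \cite{MOS} start from the components of the transformation, which are nonlinear in the first derivatives of $H$. These are inserted into the flat metric. After a number of cancellations, $H$ survives only in the combination $\partial_a\partial_bH/\partial_vH$.

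\medskip

In this paper we give a proof in which the cancelling terms never appear. We use only the scalar products that define the rigging, and never its components. Their derivatives give the Weingarten equation of the rigging, from which the metric is read off. The whole calculation consists of the four lines \eqref{eq:gauss}--\eqref{eq:dX}. It needs none of the results of \cite{MM,MOS}, and it returns the jump of the extrinsic curvature as a by-product.

The metric formulae are those of \cite{OD,MOS}, and only the derivation is claimed here. Its idea is classical: it is the way one computes the metric of a parallel surface in Euclidean space from the shape operator. For Weingarten equations of rigged hypersurfaces see \cite{MS}. That the two boundary frames differ by a Lorentz transformation is remarked in \cite[Sec.\ 2]{MOS}.

\medskip

After setting up the matching (Sections \ref{sec:junction} and \ref{sec:flat}), we prove the main theorem (Section \ref{sec:lip}). We then recover the distributional form (Section \ref{sec:dist}) and the case of non-zero cosmological constant (Section \ref{sec:ads}). For completeness, the appendices prove the two textbook facts that we use.

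\subsection{Notation and conventions}

We write $\Mk=\R^{n+1}$ for Minkowski space, with coordinates $(\cu,\cv,x^A)$, $A=2,\dots,n$, and metric
\[
\eta=\la\cdot,\cdot\ra=-2\,d\cu\,d\cv+dx^Adx^A .
\]
Repeated indices are summed, and products of one-forms are symmetric products. The constant null vector $k=\partial_{\cv}$ is future-directed, and $\la k,\cdot\ra=-d\cu$. Points and vectors of $\Mk$ are identified, so a map $X$ into $\Mk$ pulls $\eta$ back to $\la dX,dX\ra$. On $\N=\R^n$ we use coordinates $z^a=(v,z^A)$, and subscripts on $H$ denote partial derivatives. Finally, $\theta=\theta(u)$ is the Heaviside function and $u_+=u\,\theta$.

\section{Junction conditions and matched spacetimes}\label{sec:junction}

We recall what a matching is \cite{MS,MM}. Let $(\M^\pm,g^\pm)$ be spacetimes with null boundaries. A \emph{matching} consists of embeddings $\phi^\pm$ of $\N$ as open subsets of these boundaries, and of transversal vector fields $\xi^\pm$ along them, the \emph{riggings}. The rigging $\xi^-$ must point out of $\M^-$, the rigging $\xi^+$ must point into $\M^+$, and each of
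\begin{equation}\label{eq:junction}
(\phi^\pm)^*g^\pm,\qquad (\phi^\pm)^*\big(g^\pm(\xi^\pm,\cdot)\big),\qquad g^\pm(\xi^\pm,\xi^\pm)
\end{equation}
must be the same for both signs. The matched spacetime $(\M,g)$ is obtained by identifying $\phi^-$ with $\phi^+$ and $\xi^-$ with $\xi^+$. Boundary points that remain unglued, if any, are discarded. Nothing changes if $\xi^\pm$ are replaced by $f\xi^\pm+\phi^\pm_*W$ with $f>0$ and $W$ tangent to $\N$, so we may prescribe $\xi^-$.

A chart $(u,z^a)$ across the matching hypersurface $\widetilde\N$ is a pair of smooth one-sided charts, for $\pm u\ge0$, which restrict to $\phi^\pm$ at $u=0$ and have $\partial_u=\xi^\pm$ there. Transition maps between such charts are $C^1$ and piecewise smooth, so local Lipschitz continuity of $g$ does not depend on the chart. The content of the shell is encoded in the jump of the extrinsic curvature. We take it with respect to $-\partial_u$, as in \cite{MOS}:
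\begin{equation}\label{eq:jump}
[\mathrm Y_{ab}]=-\tfrac12\big(\partial_ug_{ab}|_{u=0^+}-\partial_ug_{ab}|_{u=0^-}\big).
\end{equation}

\section{Gluing two halves of Minkowski space}\label{sec:flat}

Let $\Mk^\pm=\{\pm\,\cu\ge0\}$. On the past side we take $\phi^-=(0,v,z)$ and $\xi^-=\partial_{\cu}$. On the future side we drop the superscripts and write $\phi=(0,H,h)$ and $\xi$. The first condition in \eqref{eq:junction} reads $dh^Adh^A=dz^Adz^A$. Hence $h$ is independent of $v$ and is a Euclidean motion, which we undo by an isometry of $\Mk^+$. Thus
\begin{equation}\label{eq:phi}
\phi=\big(0,H(v,z),z\big),\qquad e_v:=\partial_v\phi=H_v\,k,\qquad e_A:=\partial_A\phi=H_A\,k+\partial_{x^A},
\end{equation}
and $H_v\neq0$ because $\phi$ is an embedding. The conditions \eqref{eq:junction} now say precisely that $\{\xi,e_v,e_A\}$ is a \emph{null frame}:
\begin{equation}\label{eq:frame}
\la e_v,e_a\ra=0,\quad \la e_A,e_B\ra=\delta_{AB},\qquad
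\la\xi,e_v\ra=-1,\quad \la\xi,e_A\ra=0,\quad\la\xi,\xi\ra=0 .
\end{equation}
There is exactly one such $\xi$, and it is smooth. Indeed, the orthogonal complement of the $e_A$ is a Lorentzian plane, $e_v$ spans one of its two null lines, and $\xi$ is the normalized generator of the other. Since
\begin{equation}\label{eq:xiU}
d\cu(\xi)=-\la k,\xi\ra=1/H_v ,
\end{equation}
the rigging $\xi$ points into $\Mk^+$ if and only if $H_v>0$. The most general matching is therefore given by an arbitrary smooth \emph{jump function} $H$ with $H_v>0$.

We define functions $Y_{ab}$ and one-forms $Y_a$ on $\N$ by
\begin{equation}\label{eq:Y}
Y_{ab}:=-H_{ab}/H_v,\qquad Y_a:=Y_{ab}\,dz^b .
\end{equation}
We shall find that $Y_{ab}=[\mathrm Y_{ab}]$. In the normalization of \cite{MOS}, the energy density, energy flux and pressure of the shell are then $\rho=Y_{AA}$, $j^A=-Y_{vA}$ and $p=Y_{vv}$.

\section{The Lipschitz metric in the flat case}\label{sec:lip}

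We leave the boundaries along the null lines tangent to the riggings, that is, we set
\[
X^-=\phi^-+u\,\xi^-=(u,v,z),\qquad X^+=\phi+u\,\xi .
\]
By \eqref{eq:phi} we have $\partial_be_a=H_{ab}\,k$, or
\begin{equation}\label{eq:gauss}
de_a=-Y_a\,e_v .
\end{equation}
The scalar products \eqref{eq:frame} are constant. Differentiating those that contain $\xi$ gives
\begin{equation}\label{eq:products}
\la d\xi,e_a\ra=-\la\xi,de_a\ra=-Y_a,\qquad \la d\xi,\xi\ra=0 .
\end{equation}
Any vector $W$ equals $-\la W,e_v\ra\xi-\la W,\xi\ra e_v+\la W,e_A\ra e_A$, so this is the Weingarten equation
\begin{equation}\label{eq:weingarten}
d\xi=Y_v\,\xi-Y_A\,e_A .
\end{equation}
Inserting it into $dX^+=dz^a\,e_a+du\,\xi+u\,d\xi$, we get
\begin{equation}\label{eq:dX}
dX^+=(du+uY_v)\,\xi+dv\,e_v+(dz^A-uY_A)\,e_A .
\end{equation}
This is an expansion in a null frame, so $\la dX^+,dX^+\ra$ can be read off from its coefficients. We arrive at the main theorem of \cite{MOS}.

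\begin{theorem}\label{thm:main}
Let $(\M,g)$ be obtained by matching $\Mk^-$ and $\Mk^+$ with an arbitrary jump function $H$. Then $[\mathrm Y_{ab}]=Y_{ab}$, and a neighbourhood $\mathcal O$ of the whole hypersurface $\widetilde\N$ carries coordinates $\{u,v,z^A\}$, with $\widetilde\N=\{u=0\}$, for which the following hold.
\begin{itemize}
\item[(i)] On either side they are Gaussian null coordinates. Along $\widetilde\N$, the field $\partial_v$ is a null generator, while $\partial_u$ is a future-directed null rigging which is orthogonal to the sections $\{v=\mathrm{const}\}$ and satisfies $g(\partial_u,\partial_v)=-1$.
\item[(ii)] The metric is locally Lipschitz continuous and equals
\begin{equation}\label{eq:main}
g=-2\,dv\,(du+u_+Y_v)+(dz^A-u_+Y_A)(dz^A-u_+Y_A).
\end{equation}
In components,
\begin{align}
g={}&-2\,du\,dv+dz^Adz^A+u_+\big(uY_{vI}Y_{vI}-2p\big)dv^2
+2u_+Y_{vI}\big(uY_{AI}-2\delta_{AI}\big)dv\,dz^A\nonumber\\
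&-2u_+\Big(Y_{AB}-\frac u2Y_{IA}Y_{IB}\Big)dz^Adz^B .\label{eq:components}
\end{align}
\item[(iii)] For purely gravitational and null-dust shells, i.e.\ when $p=j^A=0$, one has $H=av+\mathcal H(z)$ with a constant $a>0$, and
\[
g=-2\,du\,dv+dz^Adz^A+\frac{2u_+}{a}\Big(\mathcal H_{AB}+\frac{u}{2a}\mathcal H_{IA}\mathcal H_{IB}\Big)dz^Adz^B .
\]
\end{itemize}
\end{theorem}

\begin{proof}
At $u=0$ the map $X^+$ restricts to the embedding $\phi$, and $dX^+$ is invertible by \eqref{eq:dX}. So $X^+$ is a diffeomorphism near $\{u=0\}$, by the inverse function theorem along a submanifold (Lemma \ref{lem:ift}). By \eqref{eq:xiU}, $\cu\circ X^+=u/H_v$ has the sign of $u$. Hence $X^\pm$, used for $\pm u\ge0$, form a chart across $\widetilde\N$.

(i) The $u$-lines are affinely parametrized null geodesics with initial velocity $\xi^\pm$, and $v,z^A$ are constant along them. Together with \eqref{eq:frame}, this is the definition of Gaussian null coordinates \cite{MI}, and it gives the stated scalar products. The null vectors $\xi^\pm$ are future-directed because $\la\xi^\pm,k\ra<0$.

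(ii) Formula \eqref{eq:main} is trivial for $u\le0$, and for $u\ge0$ it is \eqref{eq:dX} combined with \eqref{eq:frame}. Its coefficients are polynomials in $u_+$ with smooth coefficients, hence locally Lipschitz. Since $u_+^2=uu_+$, it can be written as
\[
g=-2\,du\,dv+dz^Adz^A+u_+\big(uY_{Ia}Y_{Ib}-2Y_{ab}\big)dz^adz^b .
\]
This is \eqref{eq:components}, and by \eqref{eq:jump} it shows that $[\mathrm Y_{ab}]=Y_{ab}$.

(iii) The conditions $p=j^A=0$ mean that $H_v$ is a constant $a$. Then $Y_{va}=0$ and $Y_{AB}=-\mathcal H_{AB}/a$, which we insert into \eqref{eq:components}.
\end{proof}

\begin{remark}\label{rem:explicit}
The components of $\xi$ were not needed. For comparison, $\xi=H_v^{-1}\big(1,\frac12H_BH_B,H_A\big)$ solves \eqref{eq:frame}, so $X^+$ is the transformation used in \textup{\cite{OD,MOS}}. Equation \eqref{eq:dX} also locates its caustics: $dX^+$ is singular exactly where $\det(\delta_{AB}-uY_{AB})=0$.
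\end{remark}

\section{The distributional metric in the flat case}\label{sec:dist}

We now join the two flat coordinate systems into a single discontinuous map on $\mathcal O$,
\[
X=(\cu,\cv,\cx^A):=(1-\theta)X^-+\theta X^+ .
\]
By Remark \ref{rem:explicit}, this is the discontinuous transformation of \cite[Sec.\ 5]{MOS}. We multiply distributions as in that paper, by the model product \cite{Obe}. Bounded functions are multiplied pointwise. If $f$ is smooth up to $u=0$ from either side, with limits $f^\pm$, then (Appendix \ref{app:product})
\begin{equation}\label{eq:rule}
f\,\delta(u)=\tfrac12(f^++f^-)\,\delta(u).
\end{equation}

At $u=0$ we have $X^+-X^-=(H-v)k$. Therefore
\[
dX=E+(H-v)\,\delta(u)\,du\;k,\qquad E:=(1-\theta)\,dX^-+\theta\,dX^+ ,
\]
where $E$ is locally bounded and $\la E,E\ra=g$. Only $d\cv$ contains the singular term, so
\begin{equation}\label{eq:defect}
-2\,d\cu\,d\cv+d\cx^Ad\cx^A=g-2(H-v)\,\delta(u)\,du\,d\cu .
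\end{equation}
The one-sided limits of $d\cu$ are $du$ and $c\,du$, with $c=1/H_v$. Hence \eqref{eq:rule} gives
\[
2\,\delta(u)\,du\,d\cu=(1+c)\,\delta(u)\,du^2,\qquad 2\,\delta(u)\,(d\cu^2)=(1+c^2)\,\delta(u)\,du^2 .
\]
Using these in \eqref{eq:defect}, we obtain the cut-and-paste form of \cite{MOS}:
\begin{equation}\label{eq:dist}
g=-2\,d\cu\,d\cv+d\cx^Ad\cx^A+2\,\mathscr H\,\delta(u)\,(d\cu^2),\qquad
\mathscr H=\frac{H_v(1+H_v)}{1+H_v^2}\,(H-v).
\end{equation}
For $H=v+\mathcal H(z)$ we have $\cu=u$ and $\mathscr H=\mathcal H$, which is Penrose's metric.

\begin{remark}
The brackets in \eqref{eq:dist} record that $d\cu$ is squared before it is multiplied by $\delta(u)$, as in \textup{\cite{MOS}}. If the three factors were mollified simultaneously, $(1+c^2)/2$ would be replaced by $(1+c+c^2)/3$, and $\mathscr H$ would change accordingly. Theorem \ref{thm:main} involves no such convention.
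\end{remark}

\section{Gluing two regions of (anti-)de Sitter space}\label{sec:ads}

As in \cite[Sec.\ 6]{MOS}, we equip $\Mk^\pm$ with the constant-curvature metric $\eta/\Omega^2$, where $\Omega(P)=1+\frac{\Lambda}{12}\la P,P\ra$ and points with $\Omega=0$ are removed. The boundaries are glued by $\phi^-$ and $\phi$, with an arbitrary jump function $H$. On both of them $\Omega$ restricts to the same function $\Omega_\N=1+\frac\Lambda{12}z^Az^A$. The junction conditions are thus those of the flat case divided by $\Omega_\N^2$, and the same riggings and the same chart can be used. The matched metric is $\hat g=g/Q^2$, where $Q=\Omega\circ X^\pm$ for $\pm u\ge0$.

To find $Q$, write $\phi=z^Ae_A+(H-z^AH_A)k$. Then \eqref{eq:frame} and \eqref{eq:xiU} give
\[
\la X^+,X^+\ra=\la\phi,\phi\ra+2u\la\phi,\xi\ra=z^Az^A+2u\,(z^AH_A-H)/H_v ,
\]
while $\la X^-,X^-\ra=z^Az^A-2uv$. Consequently
\begin{equation}\label{eq:ads}
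\hat g=\frac{g}{Q^2},\qquad Q=1+\frac{\Lambda}{12}\big(z^Az^A-2uv+2u_+\sigma\big),\qquad \sigma:=v+\frac{z^AH_A-H}{H_v},
\end{equation}
with $g$ as in \eqref{eq:main}. Since $Q$ is locally Lipschitz and does not vanish, $\hat g$ is locally Lipschitz.

The rigging used in \cite{MOS} is $-\Omega_\N^2\partial_u$, which multiplies \eqref{eq:jump} by $\Omega_\N^2$. Differentiating \eqref{eq:ads} in $u$ then gives
\[
[\hat{\mathrm Y}_{va}]=Y_{va},\qquad [\hat{\mathrm Y}_{AB}]=Y_{AB}+\frac{\Lambda\,\sigma}{6\,\Omega_\N}\,\delta_{AB}.
\]
Finally, the coefficients in \eqref{eq:dist} are measures, so they may be divided by the continuous function $Q^2$. As $Q=\Omega\circ X$, this yields the distributional form
\[
\hat g=\frac{-2\,d\cu\,d\cv+d\cx^Ad\cx^A+2\,\mathscr H\,\delta(u)\,(d\cu^2)}{\big(1+\frac{\Lambda}{12}(\cx^A\cx^A-2\,\cu\cv)\big)^2}.
\]

\appendix

\section{The inverse function theorem along a hypersurface}

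The following is the standard step in the construction of tubular neighbourhoods, cf.\ \cite[Ch.\ 6]{Lee}. It is needed in any construction of Gaussian null coordinates along a non-compact hypersurface. In Theorem \ref{thm:main} it is applied with $\Phi(v,z)=(H(v,z),z)$.

\begin{lemma}\label{lem:ift}
Let $F:\R\times\R^n\to\R\times\R^n$ be smooth, with $F(0,y)=(0,\Phi(y))$ for a diffeomorphism $\Phi$ of $\R^n$ onto an open set. If $dF$ is invertible along $S=\{0\}\times\R^n$, then $F$ maps some neighbourhood of $S$ diffeomorphically onto an open set.
\end{lemma}

\begin{proof}
The map $G=(\mathrm{id}\times\Phi^{-1})\circ F$ is defined near $S$ and fixes $S$ pointwise. For each $s\in S$ choose a Euclidean ball $B(s,3r_s)$ on which $G$ is a diffeomorphism onto an open set, and let $W_s=B(s,r_s)\cap G^{-1}(B(s,r_s))$. Suppose $P\in W_s$ and $P'\in W_{s'}$ have the same image, with $r_{s'}\le r_s$. Then
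\[
|P'-s|\le|P'-s'|+|s'-G(P')|+|G(P)-s|<3r_s ,
\]
so $P=P'$. Hence $G$, and with it $F$, is an injective local diffeomorphism on $\bigcup_sW_s$.
\end{proof}

\section{Products with the Dirac distribution}\label{app:product}

Let $\varrho\in C_c^\infty(-1,1)$ have integral one, and put $\delta_\eps(u)=\varrho(u/\eps)/\eps$ and $\theta_\eps=\theta*\delta_\eps$. The product $f\,\delta(u)$ is the distributional limit of $(f*\delta_\eps)\,\delta_\eps$, with the convolution taken in $u$. For $f$ as in \eqref{eq:rule},
\[
f*\delta_\eps=f^-+(f^+-f^-)\,\theta_\eps+O(\eps)\qquad\text{on }|u|\le\eps,
\]
locally uniformly in $z^a$. The error does not contribute, because $\delta_\eps$ is bounded in $L^1$. Moreover $\theta_\eps^{m+1}\to\theta$ in $L^1_{\mathrm{loc}}$, so $\theta_\eps^m\delta_\eps=(\theta_\eps^{m+1})'/(m+1)\to\delta/(m+1)$. The cases $m=0,1$ give \eqref{eq:rule}, for every choice of $\varrho$.

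\begin{thebibliography}{99}

\bibitem{AB} {\sc Aichelburg, P.~C., and Balasin, H.} Generalized symmetries of impulsive gravitational waves. {\em Class.\ Quantum Grav.} 14 (1997), A31--A41.

\bibitem{BI} {\sc Barrab\`es, C., and Israel, W.} Thin shells in general relativity and cosmology: the lightlike limit. {\em Phys.\ Rev.\ D} 43 (1991), 1129--1142.

\bibitem{BO} {\sc Blau, M., and O'Loughlin, M.} Horizon shells and BMS-like soldering transformations. {\em JHEP} 03 (2016), 029. arXiv:1512.02858.

\bibitem{Lee} {\sc Lee, J.~M.} {\em Introduction to Smooth Manifolds}, 2nd ed. Springer, 2013.

\bibitem{MM} {\sc Manzano, M., and Mars, M.} Null shells: general matching across null boundaries and connection with cut-and-paste formalism. {\em Class.\ Quantum Grav.} 38 (2021), 155008.

\bibitem{MOS} {\sc Manzano, M., Ohanyan, A., and Steinbauer, R.} Generalizing the Penrose cut-and-paste method: Null shells with pressure and energy flux. arXiv:2508.00231 (2025).

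\bibitem{MS} {\sc Mars, M., and Senovilla, J.~M.~M.} Geometry of general hypersurfaces in spacetime: junction conditions. {\em Class.\ Quantum Grav.} 10 (1993), 1865.

\bibitem{MI} {\sc Moncrief, V., and Isenberg, J.} Symmetries of cosmological Cauchy horizons. {\em Commun.\ Math.\ Phys.} 89 (1983), 387--413.

\bibitem{Obe} {\sc Oberguggenberger, M.} {\em Multiplication of Distributions and Applications to Partial Differential Equations}. Longman, 1992.

\bibitem{OD} {\sc O'Loughlin, M., and Demirchian, H.} Geodesic congruences, impulsive gravitational waves and gravitational memory. arXiv:1808.04886 (2018).

\bibitem{Penrose} {\sc Penrose, R.} The geometry of impulsive gravitational waves. In {\em General Relativity: Papers in Honour of J.~L.~Synge}, L.~O'Raifeartaigh, Ed. Clarendon Press, 1972, pp.~101--115.

\bibitem{PV} {\sc Podolsk\'y, J., and Vesel\'y, K.} Continuous coordinates for all impulsive pp-waves. {\em Phys.\ Lett.\ A} 241 (1998), 145--147.

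\bibitem{Poisson} {\sc Poisson, E.} {\em A Relativist's Toolkit}. Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
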